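\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\cO}{\mathcal O}
\newcommand{\J}{\mathcal J}
\newcommand{\ba}{\mathfrak a}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Frac}{Frac}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\newtheorem{say}[thm]{}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title[Restriction theorems for non-lc ideals]{Restriction theorems for non-lc ideals along arbitrary divisors and in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
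The maximal and minimal non-lc ideals belong to one family $\J^{(m)}$ with a real weight $m$. In characteristic zero we prove a restriction theorem for all $m\ge1$ along arbitrary divisors over the variety, including divisors of negative log discrepancy. In every characteristic $p>0$ we show that the restriction theorem fails, already for a plane in $\mathbb A^3$, and we prove two substitutes. First, it holds up to multiplication by the test ideal, uniformly in $m$, in every dimension and without resolution of singularities. Second, for pairs with a log resolution, the restriction theorem for the minimal non-lc ideal holds exactly on the perfection.
\end{abstract}

\maketitle
\tableofcontents

\section{Motivation}

Fujino, Schwede and Takagi introduced the maximal non-lc ideal $\J'$. They proved the restriction theorem
\begin{equation}\label{eq:fst}
\J'((X,S);\ba^t)|_S=\J'(S;(\ba\cO_S)^t)
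\end{equation}
for a normal Cartier divisor $S\not\subset V(\ba)$ on a normal complex complete intersection $X$ \cite[Theorem 13.13]{FST}. Apart from the assumptions on singularities, this theorem has two limitations, which suggest the following questions.
\begin{itemize}
\item[(A)] The divisor $S$ has log discrepancy zero, whereas $\J'$ is defined by divisors of negative log discrepancy. Is there a restriction theorem along those divisors?
\item[(B)] The proof uses vanishing theorems. What is true in positive characteristic?
\end{itemize}
Question (B) concerns the ideals defined by discrepancies. It is not answered by the restriction theorem for non-$F$-pure ideals \cite[Section 16]{FST}, because those ideals do not define the non-lc locus.

\section{Introduction}

We work over an algebraically closed field $k$. A \emph{triple} $(X,\Delta,\ba^t)$ consists of a normal variety $X$, an effective $\R$-divisor $\Delta$ with $K_X+\Delta$ $\R$-Cartier, a non-zero ideal $\ba$, and a real number $t\ge0$. We study triples locally, so we take $X=\Spec R$ affine and small enough that $K_X+\Delta\sim_\R0$. The log discrepancy of a prime divisor $E$ over $X$ is
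$$A(E)=1+a(E,X,\Delta)-t\ord_E\ba .$$
For a real number $m>0$ we put
\begin{gather*}
\J^{(m)}=\{g\in R\mid \ord_Eg+mA(E)\ge0\text{ for all }E\},\\
\nu(g)=\inf_{A(E)<0}\frac{\ord_Eg}{-A(E)}\in[0,\infty].
\end{gather*}
Thus $\J^{(m)}=\{\nu\ge m\}$. When there is a log resolution, $\{\nu\ge1\}$ is the maximal non-lc ideal $\J'$, and $\{\nu>1\}$ is the minimal non-lc ideal $\J_{NLC}$ of \cite{F1} (Lemma \ref{lem:res}).

By the \emph{divisorial setting} we mean the case $\Delta=S+B$, where $S$ is a normal prime divisor not contained in $\Supp B\cup V(\ba)$. We then write $B_S$ for the different, and $\J_S^{(m)}$ and $\nu_S$ for the objects attached to $(S,B_S,(\ba\cO_S)^t)$.

Along a general divisor $T$ over $X$, leading terms take the place of restrictions. Non-zero functions $g$ and $G$ have \emph{the same leading term along $T$} if $\ord_T(G-g)>\ord_Tg$.

\begin{defn}
A non-zero $g\in R$ is \emph{$m$-logarithmic along $T$} if $\ord_Tg+mA(T)=0$ and the different of $(X,\Delta-\frac1m\Div g,\ba^t)$ on the normalization of $T$ is sub lc (see \ref{say:diff}).
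\end{defn}

In the divisorial setting, $g$ is $m$-logarithmic along $S$ exactly when $0\ne g|_S\in\J_S^{(m)}$. Our answer to (A) is the following.

\begin{thm}\label{thm:zero}
Let $k=\mathbb C$ and $m\ge1$. Let $T_1,\dots,T_r$ be any prime divisors over $X$, and let $g\in R$ satisfy $\ord_{T_i}g+mA(T_i)=0$ for all $i$. Then $g$ is $m$-logarithmic along every $T_i$ if and only if some $G\in\J^{(m)}$ has the same leading term as $g$ along every $T_i$.
\end{thm}

If $A(T)=0$, this computes the restriction of $\J^{(m)}$ to the center of $T$, which may be non-normal and of any codimension. If $A(T)<0$, it describes the first non-trivial graded piece that $\J^{(m)}$ can have along a non-lc center. The range $m\ge1$ is optimal (Example \ref{ex:small}).

As for (B), the equality \eqref{eq:fst} is false in every positive characteristic (Proposition \ref{prop:counter}). Our main result says that the failure is bounded independently of the weight. It does not assume resolution of singularities.

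\begin{thm}\label{thm:p}
Let $k$ have characteristic $p>0$.
\begin{enumerate}
\item For every prime divisor $T$ over $X$ there is a non-zero $e\in R$ with the following property. If $m>0$ and $g$ is $m$-logarithmic along $T$, then $eg$ has the same leading term along $T$ as an element of $\J^{(m+1)}$.
\item In the divisorial setting, let $\tau=\tau_b((S,B_S);(\ba\cO_S)^t)$ be the test ideal. Then, for all $m>0$,
$$\tau\cdot\J_S^{(m)}\subset\J^{(m+1)}|_S\subset\J_S^{(m+1)}.$$
\end{enumerate}
\end{thm}

A bounded error disappears when we take $p$-power roots. Let $R_\infty=\bigcup_iR^{1/p^i}$ be the perfection of $R$, and define $\nu$ on $R_\infty$ by the same formula.

\begin{thm}\label{thm:perf}
Let $k$ have characteristic $p>0$, and let $g\in\cO_S$ in the divisorial setting. Assume that
\begin{enumerate}
\item[(i)] $g\in\sqrt\tau$, or
\item[(ii)] $(X,S+B,\ba^t)$ has a log resolution.
\end{enumerate}
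Then
$$\nu_S(g)=\sup\{\nu(G)\mid G\in R_\infty,\ G|_S=g\}.$$
In particular, under {\rm(ii)} the ideal $\{\nu>m\}$ of $R_\infty$ restricts onto the ideal $\{\nu_S>m\}$ of $(\cO_S)_\infty$ for every $m\ge0$.
\end{thm}

For $m=1$ this is the restriction theorem for $\J_{NLC}$ on the perfection. We do not prove that the supremum is attained, so the corresponding statement for the ideal $\{\nu\ge1\}$ of $R_\infty$ is left open. Case (ii) uses a theorem from the recent preprint \cite{FHX}. Nothing else in the paper depends on it.

We now recall earlier work. In characteristic zero, Fujino proved the restriction theorem for $\J_{NLC}$ along normal divisors \cite{F1}, using Kawakita's inversion of adjunction \cite{Ka}. The same statement for $\J'$ is \cite[Question 12.2]{FST}. Special cases are in \cite[Theorems 12.7 and 13.13]{FST}, and Kov\'acs and Schwede treated Cartier divisors on Gorenstein varieties \cite{KS}. For lc centers of higher codimension, Fujino and Hashizume proved the set-theoretic statement \cite{FH}, and Eisenstein proved a restriction theorem for adjoint ideals along exceptional centers \cite{Ei}. In positive characteristic, there are restriction theorems for ideals defined by Frobenius, such as those in \cite{Ta} and \cite[Section 16]{FST}.

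The proof of Theorem \ref{thm:zero} combines the injectivity theorem of Ambro and Fujino \cite{Am,F2} with an algebraic form of the iteration that Berndtsson and P\u aun use for $L^{2/m}$ extension \cite{BP}. For Theorem \ref{thm:p} we use the description of log discrepancies by Frobenius, due to Cascini, Musta\c t\u a and Schwede and developed by Canton \cite{Ca}. It shows that the Cartier operator raises $\nu$ by one. We pass this property to a real valuation on $T$ by adapting Berkovich's construction of points of a spectrum \cite[\S\S1.2--1.3]{Be}. We then approximate that valuation by divisorial ones.

The paper has two parts. In Part 1, Section \ref{sec:prelim} collects facts valid in all characteristics, and Section \ref{sec:zero} proves Theorem \ref{thm:zero}. Part 2 is independent of Section \ref{sec:zero}. Section \ref{sec:counter} gives the counterexample, Section \ref{sec:val} proves the approximation result, and Sections \ref{sec:p} and \ref{sec:perf} prove Theorems \ref{thm:p} and \ref{thm:perf}.

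\begin{notation}
We identify coherent sheaves on affine varieties with their modules of sections. Valuations are real valued and trivial on $k$. In Part 2, $q$ denotes a power of $p$ (possibly $q=1$), and $Q_\infty=\bigcup_qQ^{1/q}$ for a domain $Q$. Valuations of $Q$ extend uniquely to $Q_\infty$.
\end{notation}

\part{Restriction along arbitrary divisors}

\section{Non-lc ideals of weight $m$ and differents}\label{sec:prelim}

In this section the characteristic is arbitrary.

\begin{lem}\label{lem:res}
Let $f:Y\to X$ be a log resolution of the triple. Put $N=\sum-A(E)E$, where $E$ runs over the prime divisors on $Y$ with $A(E)<0$. Then the infimum defining $\nu$ may be taken over the components of $N$. Moreover $\J^{(1)}=\J'$, and $\J^{(1+\varepsilon)}=\J_{NLC}$ for $0<\varepsilon\ll1$.
\end{lem}

\begin{proof}
Put $\Delta_Y=\sum_{E\subset Y}(1-A(E))E$. The pair $(Y,\Delta_Y-N)$ is sub lc, so $A(E)\ge-\ord_EN$ for every $E$ over $X$. This proves the first assertion, and gives $\J^{(m)}=f_*\cO_Y(-\lceil mN\rceil)$.

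Let $b>1$ be a coefficient of $\Delta_Y$. Then $\lceil(1+\varepsilon)(b-1)\rceil=\lfloor b\rfloor$. The number $\lceil b-1\rceil$ equals $b-1$ if $b\in\mathbb Z$, and $\lfloor b\rfloor$ otherwise. These are the orders of vanishing required in \cite[Sections 5 and 7]{FST}. Negative coefficients of $\Delta_Y$ occur only on exceptional divisors and impose no condition.
\end{proof}

\begin{say}[Differents]\label{say:diff}
A \emph{sub triple} $(X,\Delta',\ba^t)$ is defined like a triple, except that we only require $K_X+\Delta'$ to be $\R$-Cartier and allow $\Delta'$ to have negative coefficients. Let $f:Y\to X$ be proper and birational, with $Y$ normal and $\ba\cO_Y=\cO_Y(-Z)$ invertible. Write
$$K_Y+\Gamma=f^*(K_X+\Delta')+tZ .$$
Suppose that $T$ has coefficient one in $\Gamma$, and let $\widetilde T$ be its normalization. Take $K_Y=\Div\omega$ for a rational top form $\omega$ with a simple pole along $T$. The \emph{different} $\Gamma_T$ is defined by
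\begin{equation}\label{eq:diff}
\Div(\operatorname{Res}_T\omega)+\Gamma_T=(K_Y+\Gamma)|_{\widetilde T};
\end{equation}
see \cite[Section 4.1]{Ko}. Different choices of $Y$ give crepant pairs $(\widetilde T,\Gamma_T)$. Adding a multiple of $\Div\rho$ to $\Delta'$ does not change $\Gamma_T$ if $\rho|_T=1$. Hence being $m$-logarithmic along $T$ depends only on the leading term.

If the sub triple is sub lc, then so is $(\widetilde T,\Gamma_T)$. Indeed, a given divisor over $\widetilde T$ lies on $\widetilde T$ for a suitable $Y$. Localize $Y$ at its image and take a log resolution of this excellent surface. The coefficient in question is then zero or a coefficient of the crepant boundary, so it is at most one. In the divisorial setting this gives
\begin{equation}\label{eq:easy}
\J^{(m)}|_S\subset\J_S^{(m)}\quad\text{for all }m>0 .
\end{equation}
\end{say}

\section{The restriction theorem in characteristic zero}\label{sec:zero}

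In this section $k=\mathbb C$. We use the relative form of Ambro's injectivity theorem \cite{Am}, proved by Fujino.

\begin{thm}[{\cite[Theorem 6.1]{F2}}]\label{thm:inj}
Let $f:Y\to X$ be a proper morphism from a smooth variety, and let $\Theta$ be a boundary $\R$-divisor on $Y$ with simple normal crossing support. Let $L$ be a Cartier divisor with $L\sim_\R K_Y+\Theta+f^*M$ for some $\R$-Cartier divisor $M$. If $N$ is an effective Cartier divisor with $\Supp N\subset\Supp\Theta$, then $R^if_*\cO_Y(L)\to R^if_*\cO_Y(L+N)$ is injective for every $i$.
\end{thm}

We prove a statement more general than Theorem \ref{thm:zero}, in which $K_X+\Delta$ need not be $\R$-Cartier. It says that inversion of adjunction holds for sub triples once the negative part is allowed to move.

\begin{thm}\label{thm:move}
Let $X$ be normal and affine, $\Delta$ an effective $\R$-divisor, $D$ an effective integral Weil divisor, and $m\ge1$. Assume that $(X,\Delta-\frac1mD,\ba^t)$ is a sub triple, for which $T_1,\dots,T_r$ $(r\ge1)$ have log discrepancy zero and sub lc differents. Then there is a rational function $\rho$ such that $\ord_{T_i}(\rho-1)>0$ for all $i$, the divisor $D'=D+\Div\rho$ is effective, and $(X,\Delta-\frac1mD',\ba^t)$ is sub lc.
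\end{thm}

\begin{proof}
\emph{Step 1.} Let $\alpha$ be the log discrepancy function of the given sub triple. We first find $\rho$ with
\begin{equation}\label{eq:step}
\ord_{T_i}(\rho-1)>0,\qquad D+\Div\rho\ge0,\qquad \ord_E\rho+\alpha(E)\ge0
\end{equation}
for all $i$ and all $E$ over $X$.

Take a log resolution $f:Y\to X$ on which the $T_i$ appear, and keep the notation of \ref{say:diff}. Put $T=\sum T_i$ and $L=\sum_{E\subset Y}\ell_EE$, where
$$\ell_E=\lfloor\alpha(E)\rfloor\ \text{ if }\alpha(E)\le0,\qquad \ell_E=\lceil\alpha(E)\rceil-1\ \text{ if }\alpha(E)>0 .$$
Then $\Theta=L+\Gamma$ is a boundary with simple normal crossing support, and $T\le\Theta$. Let $N\ge0$ be the negative part of $L$. Its components are the $E$ with $\alpha(E)<0$, so $\Supp N\subset\Supp(\Theta-T)$. They have coefficient greater than one in $\Gamma$. Since the differents are sub lc, $N$ is disjoint from $T$.

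The sheaf $\cO_Y(-Z)$ is globally generated. Hence $-tZ\sim_\R H\ge0$, where $\Theta+H$ is still a boundary with simple normal crossing support. We have
$$L-T\sim_\R K_Y+(\Theta-T+H)-f^*(K_X+\Delta-\tfrac1mD).$$
By Theorem \ref{thm:inj}, the map $H^1(Y,L-T)\to H^1(Y,L-T+N)$ is injective. The function $1$ is a section of $\cO_Y(L+N)$, and it restricts to a section of $\cO_T(L+N)=\cO_T(L)$. The obstruction to lifting this section to $\cO_Y(L)$ dies in $H^1(Y,L-T+N)$, so it is zero. We obtain $\rho\in H^0(Y,L)$ with $\ord_{T_i}(\rho-1)>0$ for all $i$.

The number $\alpha(E)-\ord_EL$ is the log discrepancy of $E$ for $(Y,\Theta)$, so it is non-negative. This gives the last condition in \eqref{eq:step}. If a prime divisor $E$ on $X$ has coefficient $j$ in $D$, then $\alpha(E)\le1+j/m\le1+j$, and so $\ell_E\le j$. Thus $D+\Div\rho\ge0$.

\emph{Step 2.} Replacing $D$ by $D+\Div\rho$ preserves the hypotheses. It replaces $\alpha(E)$ by $\alpha(E)+\frac1m\ord_E\rho\ge(1-\frac1m)\alpha(E)$. After $j$ repetitions the log discrepancy function $\alpha_j$ satisfies
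$$\alpha_j(E)\ge(1-\tfrac1m)^j\alpha(E),\qquad \alpha_j(E)\in\alpha(E)+\tfrac1m\mathbb Z .$$
For each fixed $E$ it follows that $\alpha_j(E)\ge0$ when $j\gg0$.

Fix a log resolution of $(X,\Delta,\ba)$. Let $\Sigma$ be the reduced simple normal crossing divisor formed by the exceptional divisors, the strict transform of $\Delta$, and the divisor of $\ba$. For $j\gg0$ we have $\alpha_j\ge0$ on the components of $\Sigma$, and $\alpha_j\ge1$ on all other prime divisors of this resolution. So the crepant boundary is at most $\Sigma$, and the $j$-th sub triple is sub lc. The product of the first $j$ functions $\rho$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
The ``if'' part follows from \ref{say:diff}. For the converse, apply Theorem \ref{thm:move} to $D=\Div g$ and put $G=\rho g$.
\end{proof}

\begin{cor}\label{cor:div}
In the divisorial setting, $\J^{(m)}|_S=\J_S^{(m)}$ for all $m\ge1$. If $S$ is Cartier, the kernel of $\J^{(1)}\to\J_S^{(1)}$ is $\J'((X,B);\ba^t)\otimes\cO_X(-S)$.
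\end{cor}

\begin{proof}
The first assertion follows from \eqref{eq:easy} and Theorem \ref{thm:zero} with $T_1=S$. The second holds because $A(E)+\ord_ES$ is the log discrepancy of $E$ for $(X,B,\ba^t)$.
\end{proof}

The case $m=1$ contains \cite[Theorem 13.13]{FST}, and the case $m=1+\varepsilon$ contains the restriction theorem of \cite{F1}. The following example shows that no smaller weight works.

\begin{ex}\label{ex:small}
Let $0<m<1$, and choose $b>1$ with $m(2b-1)\le1$. On $\mathbb A^2$, take $S=(x=0)$ and $B=b\cdot(x=y^2)$. Then $y\in\J_S^{(m)}$. On the other hand $\J^{(m)}\subset(x-y^2)$, so $\J^{(m)}|_S\subset(y^2)$.
\end{ex}

\part{Restriction in positive characteristic}

From now on $k$ has characteristic $p>0$.

\section{A counterexample}\label{sec:counter}

We use the points and lines of $\mathbb P^2(\mathbb F_p)$. Cascini and Tanaka, following Langer, used this configuration to violate Kawamata--Viehweg vanishing \cite{CT}. See \cite{IY} for the failure of local vanishing over regular local rings.

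\begin{prop}\label{prop:counter}
For every $p$ there are a plane $S\subset X=\mathbb A^3$, a union of planes $H$, and a rational number $0<c<1$ such that
$$\J_{NLC}(S,cH|_S)\not\subset\J'(X,S+cH)|_S .$$
So the restriction theorem fails for both $\J'$ and $\J_{NLC}$.
\end{prop}

\begin{proof}
Put $N=p^2+p+1$. Let $H$ be the union of the $N$ planes through the origin defined over $\mathbb F_p$. Let $I$ be the ideal of the $N$ lines through the origin defined over $\mathbb F_p$. Choose a plane $S=(\ell=0)$ through the origin containing none of these lines. Choose $c$ slightly larger than $2/(p+1)$, so that $2p<cN<2p+1$.

Each of the lines lies on $p+1$ planes, so its blow-up has log discrepancy $2-c(p+1)<0$. Hence $\J'(X,S+cH)\subset I$. The divisor $H|_S$ consists of $N$ distinct lines through the origin, so $\J_{NLC}(S,cH|_S)=\mathfrak m_S^{2p-1}$.

Suppose that $\mathfrak m_S^{2p-1}\subset I|_S$. Then $\ell:(R/I)_{j-1}\to(R/I)_j$ is surjective for all $j\ge2p-1$. Since $\dim(R/I)_j=N$ for $j\gg0$, we get $\dim(R/I)_{2p-2}\ge N$. But every form $F$ of degree $2p-2<3(p-1)$ satisfies $\sum_{a\in\mathbb F_p^3}F(a)=0$. As $F$ is invariant under scaling by $\mathbb F_p^*$, this is a non-trivial linear relation among its values at the $N$ points of $\mathbb P^2(\mathbb F_p)$. Hence $\dim(R/I)_{2p-2}<N$, a contradiction.
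\end{proof}

\section{Log discrepancies of real valuations}\label{sec:val}

In this section we show that a sub lc pair has non-negative log discrepancy at every real valuation. Here log discrepancy is measured by Frobenius, as in \cite{Ca}. Assuming the existence of log resolutions, Canton compared this notion with the geometric one. We need an argument that avoids them.

\begin{say}
Let $L$ be a function field of dimension $n$ over $k$, with a separating transcendence basis $x=(x_1,\dots,x_n)$. The monomials $x^\alpha$ with $\alpha\in(\mathbb Z[1/p]\cap[0,1))^n$ form an $L$-basis of $L_\infty$. Let $\Phi_x:L_\infty\to L$ take the coefficient of $1$, and put $\omega_x=\bigwedge_i dx_i/x_i$. For a valuation $w$ of $L$ we define
$$\delta_x(w)=\sup\{w(f)-w(\Phi_xf)\mid f\in L_\infty,\ \Phi_xf\ne0\}\in[0,\infty].$$
If $f\in L^{1/q}$ and $q=p^i$, the $i$-th iterate of the Cartier operator sends $f^q\omega_x$ to $\Phi_x(f)\omega_x$. So if $y$ is another such basis and $\omega_y=J\omega_x$, then
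\begin{equation}\label{eq:change}
\Phi_y(f)=J^{-1}\Phi_x(J^{1/q}f)\qquad(f\in L^{1/q}).
\end{equation}
On $L^{1/q}$, the map $\Phi_x$ is a composite of the maps $L^{1/p^{j+1}}\to L^{1/p^j}$ given by $f\mapsto\Phi_x(f^{p^j})^{1/p^j}$. Summing a geometric series, we obtain
\begin{equation}\label{eq:level}
w(\Phi_xf)\ge w(f)-c\ \text{ for all }f\in L^{1/p}\quad\Longrightarrow\quad\delta_x(w)\le2c .
\end{equation}
\end{say}

\begin{lem}[{cf.~\cite{Ca}}]\label{lem:delta}
\begin{enumerate}
\item If $\omega_y=J\omega_x$, then $\delta_y(w)=\delta_x(w)+w(J)$.
\item Let $E$ be a prime divisor on a normal model of $L$. Then $\delta_x(E):=\delta_x(\ord_E)$ equals $1+\ord_E\omega_x$, and
$$\ord_E\Phi_xf\ge\ord_Ef-(1-\tfrac1q)\delta_x(E)\qquad(f\in L^{1/q}).$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{eq:change}, $w(f)-w(\Phi_yf)\le\delta_x(w)+(1-\frac1q)w(J)$. Let $q\to\infty$ with $f$ fixed, and then exchange $x$ and $y$.

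(2) Let $y_n$ be a uniformizer of $E$, and let $y_1,\dots,y_{n-1}$ lift a separating transcendence basis of $k(E)$. Then
\begin{equation}\label{eq:orth}
\ord_E\sum_\alpha f_\alpha y^\alpha=\min_\alpha\ord_E(f_\alpha y^\alpha)\qquad(f_\alpha\in L).
\end{equation}
So $\delta_y(E)=0$. Since $\omega_y$ has a simple pole along $E$, both assertions follow from (1) and \eqref{eq:change}.
\end{proof}

\begin{prop}\label{prop:approx}
Let $w$ be a non-trivial valuation of $L$ with $\delta_x(w)<\infty$. Let $\Sigma\subset L^*$ be finite and $\varepsilon>0$. Then there is a positive multiple $\xi$ of a divisorial valuation such that $\delta_x(\xi)<\delta_x(w)+\varepsilon$ and $|\xi(f)-w(f)|<\varepsilon$ for all $f\in\Sigma$. Moreover, $\xi(f)\ge0$ for every $f\in\Sigma$ with $w(f)\ge0$.
\end{prop}

\begin{proof}
Fix a small $\eta>0$.

\emph{Step 1. There is a separating transcendence basis $y$ with $\delta_y(w)\le\eta$.}

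Put $\eta'=\eta/(2np)$ and $L_j=L(x_1^{1/p},\dots,x_j^{1/p})$. For $a\in L_{j-1}$ we have $\Phi_x(x_j^{-1/p}(x_j^{1/p}-a))=1$. Hence $w(x_j^{1/p}-a)\le w(x_j^{1/p})+\delta_x(w)$. Choose $a$ so that $w(x_j^{1/p}-a)$ is within $\eta'$ of its supremum, and put $z=z_j=x_j^{1/p}-a$. Then $w(z-b)\le w(z)+\eta'$ for all $b\in L_{j-1}$. By density, the same holds for all $b$ in the completion $\widehat L_{j-1}$.

Let $\beta$ be algebraic of degree less than $p$ over $\widehat L_{j-1}$. Since $z$ is purely inseparable, every conjugate $\beta'$ of $\beta$ satisfies $w(z-\beta')=w(z-\beta)$. The mean $b\in\widehat L_{j-1}$ of the conjugates therefore satisfies $w(z-b)\ge w(z-\beta)$. So $w(z-\beta)\le w(z)+\eta'$, and hence
$$w(z-\beta)\le\min\{w(z),w(\beta)\}+\eta'.$$
Factoring polynomials of degree less than $p$, we get
$$w\Big(\sum_{i<p}b_iz^i\Big)\le\min_iw(b_iz^i)+p\eta'\qquad(b_i\in L_{j-1}).$$
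The elements $y_j=z_j^p$ form a $p$-basis of $L$, that is, a separating transcendence basis. Going down the tower $L_j$, we find $w(\Phi_yf)\ge w(f)-np\eta'$ on $L^{1/p}$. Now use \eqref{eq:level}.

Enlarge $\Sigma$ so that it generates $L$ over $k$ and contains the $y_j$, the function $J=\omega_y/\omega_x$, and an element $\pi$ with $w(\pi)>0$. For $f\in L$, write $f=\sum_if_{q,i}^{\,q}\,y^i$ with $i\in\{0,\dots,q-1\}^n$. Then $f_{q,i}=\Phi_y((fy^{-i})^{1/q})$, and so
\begin{equation}\label{eq:w}
w(f_{q,i}^{\,q}\,y^i)\ge w(f)-q\eta .
\end{equation}

\emph{Step 2. The $f_{q,i}$, for $f\in\Sigma$ and all $q,i$, span a finite dimensional $k$-space $V$.}

This is the finiteness behind Christol's theorem \cite{Ch}. Let $E$ be a prime divisor on a fixed normal projective model. By Lemma \ref{lem:delta}(2), $\ord_Ef_{q,i}$ is bounded below independently of $q$ and $i$. It is greater than $-1$ unless $E$ occurs in the divisor of $f$, of some $y_j$, or of $\omega_y$. So all $f_{q,i}$ are sections of one Weil divisor.

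\emph{Step 3. We replace $w$ by a discrete valuation $w'$.}

Choose a basis $(e_i)$ of $V$ with $w(\sum c_ie_i)=\min_{c_i\ne0}w(e_i)$, and put $\Sigma'=\Sigma\cup\{e_i\}$. Take an integer $N\ge w(\pi)/\eta$, and set $b_f=\lfloor Nw(f)/w(\pi)\rfloor$ for $f\in\Sigma'$. The valuation ring of $w$ contains a normal finitely generated $k$-algebra with fraction field $L$ which contains $\pi$ and all $f^N\pi^{-b_f}$ and $f^{-N}\pi^{b_f+1}$. In this algebra $\pi$ is not a unit, so it vanishes along some prime divisor. Let $w'$ be the multiple of the corresponding valuation with $w'(\pi)=w(\pi)$.

For $f\in\Sigma'$ we have $|w'(f)-w(f)|\le\eta$, and $w'(f)\ge0$ if $w(f)\ge0$. It follows that $w'\ge w-\eta$ on $V$. With \eqref{eq:w}, this gives
\begin{equation}\label{eq:wprime}
w'(f_{q,i}^{\,q}\,y^i)\ge w'(f)-(n+3)q\eta\qquad(f\in\Sigma).
\end{equation}

\emph{Step 4. We modify $w'$ to make $\delta_y$ small.}

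By Hensel's lemma there is a $k$-homomorphism $\theta:L\to L[[s_1,\dots,s_n]]$ with $\theta(y_j)=y_j(1+s_j)$ and $\theta(f)\equiv f \bmod (s)$. It satisfies
$$\theta(f)\equiv\sum_if_{q,i}^{\,q}\,y^i(1+s)^i\mod(s_1^q,\dots,s_n^q).$$
Let $f\in\Sigma$ and $\alpha\ne0$, and choose $q$ with $|\alpha|<q\le p|\alpha|$. By \eqref{eq:wprime}, the coefficient of $s^\alpha$ in $\theta(f)$ has $w'$-value at least $w'(f)-(n+3)p\eta|\alpha|$.

Choose $r\in\mathbb Q\cdot w(\pi)$ with $(n+3)p\eta<r<(n+4)p\eta$. Let $\mathcal T$ be the ring of series $\sum a_\alpha s^\alpha$ with $w'(a_\alpha)+r|\alpha|\to\infty$. It carries the Gauss valuation $\gamma=\min_\alpha(w'(a_\alpha)+r|\alpha|)$. For $f\in\Sigma$ we have $\theta(f)\in\mathcal T$ and $\gamma(\theta f)=w'(f)$. Hence $\theta(L)\subset\Frac\mathcal T$, and $\xi=\gamma\circ\theta$ is a non-trivial discrete valuation of $L$ which agrees with $w'$ on $\Sigma$.

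Let $\mathcal T_0\subset\mathcal T$ consist of the series in $s_1^p,\dots,s_n^p$. For any $f\in L$, put $c_i=\theta(f_{p,i})^py^i\in\Frac\mathcal T_0$. Then
$$\theta(f)=\sum_ic_i(1+s)^i=\sum_ib_is^i\qquad(i\in\{0,\dots,p-1\}^n)$$
with $b_i\in\Frac\mathcal T_0$, and $c_0$ is an $\mathbb F_p$-linear combination of the $b_i$. After clearing a denominator in $\mathcal T_0$, the terms $b_is^i$ have no monomial in common. So $\xi(f)=\min_i\gamma(b_is^i)$, and
$$p\,\xi(f_{p,0})=\gamma(c_0)\ge\xi(f)-npr.$$
By \eqref{eq:level}, $\delta_y(\xi)\le2nr$. Lemma \ref{lem:delta}(1) now gives
$$\delta_x(\xi)\le2nr-\xi(J)\le2nr+\eta-w(J)\le\delta_x(w)+2nr+\eta .$$
For small $\eta$ these are the required inequalities.

\emph{Step 5. The valuation $\xi$ is divisorial} (compare \cite{DS}).

Let $\cO$ be its valuation ring and $\kappa$ its residue field. Since $\delta_y(\xi)<\infty$, the coefficients of elements of $\cO^{1/p}$ in the basis $y^{i/p}$ have values bounded below. So $\cO^{1/p}$ is finite over $\cO$. It has rank $p^n$ and ramification index $p$, so $[\kappa^{1/p}:\kappa]=p^{n-1}$. Thus $\kappa$ has transcendence degree at least $n-1$ over $k$. By Zariski's lemma \cite[Lemma 2.45]{KM}, $\xi$ is a multiple of a divisorial valuation.
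\end{proof}

\begin{cor}\label{cor:lc}
Let $U$ be a normal model of $L$, and let $D$ be an $\R$-Cartier divisor such that $(U,D-\Div\omega_x)$ is sub lc. Then $\delta_x(w)\ge w(D)$ for every valuation $w$ with a center on $U$.
\end{cor}

\begin{proof}
For divisorial $w$ this is the hypothesis, by Lemma \ref{lem:delta}(2). It is clear if $w$ is trivial or $\delta_x(w)=\infty$. Otherwise, take an affine neighborhood of the center on which $D=\sum r_j\Div h_j$. Apply Proposition \ref{prop:approx} to the $h_j$ together with generators of the coordinate ring, and let $\varepsilon\to0$.
\end{proof}

\section{The restriction theorem up to the test ideal}\label{sec:p}

In this section we prove Theorem \ref{thm:p}. We begin with a way to produce valuations.

Let $Q$ be a domain containing $k$. An \emph{order function} is a map $\mu:Q_\infty\to[0,\infty]$ such that $\mu(0)=\infty$ and
$$\mu(f+f')\ge\min\{\mu(f),\mu(f')\},\quad\mu(ff')\ge\mu(f)+\mu(f'),\quad\mu(f^p)=p\mu(f).$$
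Writing $f^q=f^Nf^{q-N}$ shows that $\mu(f^N)=N\mu(f)$ for all $N\ge1$. Let $\Psi$ be a set of $Q$-linear maps $Q_\infty\to Q$. We call $\mu$ \emph{$\Psi$-stable} if $\mu(\psi f)\ge\mu(f)+1$ for all $\psi\in\Psi$ and $f\in Q_\infty$.

\begin{lem}\label{lem:zorn}
Let $\mu$ be a $\Psi$-stable order function, and let $\mu(z)<\infty$. Then there is a $\Psi$-stable order function $w\ge\mu$ such that $w(z)=\mu(z)$ and $w(ff')=w(f)+w(f')$ for all $f,f'$.
\end{lem}

\begin{proof}
By Zorn's lemma there is a maximal $\Psi$-stable order function $w\ge\mu$ with $w(z)=\mu(z)$. If $w(y)<\infty$, put
$$w_y(f)=\lim_{N\to\infty}\big(w(y^Nf)-Nw(y)\big).$$
The sequence is non-decreasing, and $w_y\ge w$ is an order function. It is $\Psi$-stable because $y^N\psi(f)=\psi(y^Nf)$ whenever $y^N\in Q$.

Since $w_z(z)=w(z)$, maximality gives $w_z=w$. So $w(zf)=w(z)+w(f)$ for all $f$. This implies $w_y(z)=w(z)$, and hence $w_y=w$. Thus $w(yf)=w(y)+w(f)$ when $w(y)<\infty$. If $w(y)=\infty$, the equality is automatic.
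\end{proof}

\begin{say}[Operators which raise the weight]\label{say:op}
Let $K=k(X)$ and $n=\dim X$. Realize $T$ on a model $Y$ as in \ref{say:diff}. Let $u$ be a uniformizer of $T$, and let $x_1,\dots,x_{n-1}$ lift a separating transcendence basis $x'$ of $L=k(T)$. Put $x=(x_1,\dots,x_{n-1},u)$, $\Phi=\Phi_x$ and $K_X=\Div\omega_x$. Write
$$K_X+\Delta=\sum_jr_j\Div h_j\qquad(r_j\in\R,\ 0\ne h_j\in R).$$
By Lemma \ref{lem:delta},
$$A(E)=\delta_x(E)-\sum_jr_j\ord_Eh_j-t\ord_E\ba .$$
Fix finitely many non-zero generators $a_i$ of $\ba$. Fix a non-zero $c\in R$ vanishing on the finitely many prime divisors $E\subset X$ with $\delta_x(E)=0$ and $A(E)=1$. Let $\mathcal H$ be the set of all elements
$$h=\Big(c\,a\prod_jh_j^{\lceil qr_j\rceil}\Big)^{1/q},$$
where $q$ is arbitrary and $a$ is a monomial of degree $\lceil tq\rceil$ in the $a_i$.

For $h\in\mathcal H$, $0\ne F\in R_\infty$ and every $E$ over $X$, Lemma \ref{lem:delta}(2) gives
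$$\ord_E\Phi(hF)\ge\ord_EF-A(E).$$
The inequality is strict if $\delta_x(E)>0$ or $\ord_Ec>0$. Since $A(E)\le1$ for prime divisors on $X$, we get $\ord_E\Phi(hF)>-1$ for all of them. Therefore
\begin{equation}\label{eq:raise}
\Phi(hF)\in R\qquad\text{and}\qquad\nu(\Phi(hF))\ge\nu(F)+1 .
\end{equation}
So $\nu$ is $\Psi$-stable, where $\Psi$ is the set of maps $F\mapsto\Phi(hF)$ with $h\in\mathcal H$. We fix $h_0\in\mathcal H$ with $q=1$. Note that $h_0=\Phi(h_0)\in R$.

In the divisorial setting with $T=S$, we choose $c$, the $a_i$ and the $h_j$ not to vanish along $S$. This is clearly possible for $c$ and the $a_i$. For the $h_j$, write $K_X+\Delta$ as a combination of principal divisors whose coefficients are linearly independent over $\mathbb Q$. Since $S$ has coefficient zero in $K_X+\Delta$, each of the functions involved is a unit along $S$. It is then a quotient of elements of $R$ not vanishing along $S$.
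\end{say}

\begin{say}[Leading terms]
Let $\bar u$ be an indeterminate. For $F\in K_\infty^*$ with $\ord_TF=j$, put $\bar F=(Fu^{-j})|_T\cdot\bar u^j$. Let $Q\subset L[\bar u]$ be the graded ring spanned by the $\bar F$ with $0\ne F\in R$. Its fraction field is $M=L(\bar u)$. Every non-zero homogeneous element of $Q_\infty$ has the form $\bar F$ with $F\in R_\infty$.

Let $\bar\Phi=\Phi_{(x',\bar u)}$. Its restriction to $L_\infty$ is $\Phi_{x'}$. By \eqref{eq:orth},
\begin{equation}\label{eq:lead}
\bar\Phi(\bar F)=0\qquad\text{or}\qquad\bar\Phi(\bar F)=\overline{\Phi(F)} .
\end{equation}
So the maps $f\mapsto\bar\Phi(\bar hf)$ with $h\in\mathcal H$ form a set $\bar\Psi$ of $Q$-linear maps $Q_\infty\to Q$.

In the divisorial setting with $T=S$, all $\bar h$ have degree zero. In this case we replace $Q$ by its degree zero part $\cO_S$, and $M$ by $L$.
\end{say}

The next proposition is the main step. We state it for a general $\lambda$ because Section \ref{sec:perf} needs an order function smaller than $\nu$.

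\begin{prop}\label{prop:key}
There is a non-zero $d\in R$ with the following property. Let $\lambda$ be a $\Psi$-stable order function on $R_\infty$, and let $g$ be $m$-logarithmic along $T$ for some $m>0$. Then for every $q$ there is $G\in R_\infty$ with
$$\bar G=\bar g\,\bar d^{1/q}\qquad\text{and}\qquad\lambda(G)>m .$$
In the divisorial setting with $T=S$, we can take $d|_S\ne0$.
\end{prop}

\begin{proof}
\emph{Step 1. The choice of $d$.} Let $U$ be an affine open subset of $T$ on which $x'$ defines an \'etale map to a torus. Put $C=\cO(U)[\bar u^{\pm1}]$, or $C=\cO(U)$ in the divisorial setting. Shrink $U$ so that $\bar h_0$ is a unit of $C$. The ring $C$ is generated by finitely many homogeneous elements, so $C\subset Q[1/\bar d_0]$ for some non-zero $d_0\in R$ with $\bar d_0\in Q$. Put $d=d_0h_0$. Since $h_0=\Phi(h_0\cdot1)$, we have $\lambda(d)\ge1$.

For homogeneous $0\ne f\in Q_\infty$, put
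$$\mu(f)=\sup\{\lambda(F)\mid F\in R_\infty,\ \bar F=f\}.$$
For general $f$, take the minimum over its homogeneous components. This is an order function, and it is $\bar\Psi$-stable by \eqref{eq:lead}. Put $z=\bar g\bar d^{1/q}$. We must show that $\mu(z)>m$, so we may assume that $\mu(z)<\infty$. Take $w$ as in Lemma \ref{lem:zorn}. Then
$$\mu(z)=w(\bar g)+\tfrac1qw(\bar d)\ge w(\bar g)+\tfrac1q .$$
It remains to prove that $w(\bar g)\ge m$.

\emph{Step 2. The function $w$ is finite on non-zero elements.} The ideal $\{w=\infty\}$ is prime, is preserved by $\bar\Psi$, and does not contain $\bar d_0$. Let $P$ be its extension to $Q_\infty[1/\bar d_0]$, and suppose that $P\ne0$. Since $\Frac C=M$, there is a non-zero $f\in\mathfrak p:=P\cap C$.

For every power $q'$ of $p$, the $C$-module $C^{1/q'}$ is free on the monomials $\bar x^\alpha$ with exponents in $\frac1{q'}\mathbb Z\cap[0,1)$. Here $\bar x$ means $(x',\bar u)$, or $x'$ in the divisorial setting. The coefficients of $f^{1/q'}$ are $\bar\Phi(\bar h_0\cdot\bar h_0^{-1}\bar x^{-\alpha}f^{1/q'})$, so they lie in $\mathfrak p$. Hence $f\in\mathfrak p^{q'}$ for all $q'$. This contradicts Krull's intersection theorem.

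\emph{Step 3. Two bounds for $\delta_{x'}$.} By Step 2, $w$ extends to a valuation of $M$. By linearity, $w(\bar\Phi(\bar hf))\ge w(f)+1$ for all $f\in M_\infty$ and $h\in\mathcal H$. Taking $f\in\bar h^{-1}L_\infty$ gives $\delta_{x'}(w|_L)\le w(\bar h)-1$. In the definition of $h$, let $a$ be a power of $a_i$ and let the denominator tend to infinity. For every $i$ we obtain
\begin{equation}\label{eq:upper}
\delta_{x'}(w|_L)\le\sum_jr_jw(\bar h_j)+t\,w(\bar a_i)-1 .
\end{equation}

The valuation $w|_L$ is non-negative on the image of $R$, so it has a center on $\widetilde T$. Choose $i$ such that $a_i$ generates $\ba\cO_Y$ at the image of this center. Let $\Gamma$ be the crepant boundary of $(X,\Delta-\frac1m\Div g,\ba^t)$ on $Y$. Near that point,
$$K_Y+\Gamma=\sum_jr_j\Div h_j+t\Div a_i-\tfrac1m\Div g .$$
The coefficient of $T$ in this divisor is zero. So the right hand side is unchanged if each function $F$ in it is replaced by $Fu^{-\ord_TF}$, and we may then restrict it term by term to $\widetilde T$. The residue of $\omega_x$ is $\pm\omega_{x'}$, and $(\widetilde T,\Gamma_T)$ is sub lc. Hence \eqref{eq:diff} and Corollary \ref{cor:lc} give
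\begin{equation}\label{eq:lower}
\delta_{x'}(w|_L)\ge\sum_jr_jw(\bar h_j)+t\,w(\bar a_i)-\tfrac1mw(\bar g).
\end{equation}
The multiples of $w(\bar u)$ on the right cancel, again because $T$ has coefficient zero. Comparing \eqref{eq:upper} and \eqref{eq:lower}, we get $w(\bar g)\ge m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:p}]
(1) Apply Proposition \ref{prop:key} with $\lambda=\nu$ and $q=1$. By \eqref{eq:raise}, $\Phi(h_0G)\in\J^{(m+1)}$. Since $\bar\Phi$ is the identity on $M$, \eqref{eq:lead} shows that the leading term of $\Phi(h_0G)$ is $\bar h_0\bar d\bar g$. So $e=h_0d$ works.

(2) The second inclusion is \eqref{eq:easy}. For the first, put $K_S=\Div\omega_{x'}$, so that $K_S+B_S=\sum r_j\Div\bar h_j$. For any sufficiently divisible non-zero $b\in\cO_S$, we have
$$\tau=\sum_{q>1}\sum_\varphi\varphi\big((b\,\ba^{\lceil tq\rceil}\cO_S)^{1/q}\big),$$
where $\varphi$ runs over the $\cO_S$-linear maps $\cO_S(\lceil qB_S\rceil)^{1/q}\to\cO_S$ \cite[Definition 14.2]{FST}. By duality for Frobenius, each non-zero $\varphi$ has the form $\bar\Phi(\sigma^{1/q}\,\cdot\,)$, where $\sigma\in L^*$ and
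$$\Div\sigma\ge(q-1)K_S+\lceil qB_S\rceil\ge\sum_jqr_j\Div\bar h_j-K_S .$$
Choose $b$ with $\Div b\ge K_S+\Div(\bar c\,\bar d\prod_j\bar h_j)$. Then $\sigma b\in\bar c\,\bar d\prod_j\bar h_j^{\lceil qr_j\rceil}\cO_S$. Hence every element of $\tau$ is a sum of elements $\bar\Phi(\bar h\,\bar d^{1/q}\bar F)$, where $h\in\mathcal H$, $F\in R_\infty$ and $F|_S\ne0$.

Now let $g\in R$ satisfy $0\ne g|_S\in\J_S^{(m)}$. Take $G$ as in Proposition \ref{prop:key}, with $\lambda=\nu$. Then
$$\bar g\cdot\bar\Phi(\bar h\,\bar d^{1/q}\bar F)=\bar\Phi(\overline{hGF}).$$
By \eqref{eq:lead}, this is zero or the restriction of $\Phi(hGF)$. The latter lies in $\J^{(m+1)}$ by \eqref{eq:raise}.
\end{proof}

\section{The restriction theorem on the perfection}\label{sec:perf}

In this section we prove Theorem \ref{thm:perf}. For $f\in(\cO_S)_\infty$, put
$$\mu(f)=\sup\{\nu(G)\mid G\in R_\infty,\ G|_S=f\}.$$
This is an order function. Applying \eqref{eq:easy} to $q$-th powers shows that $\mu\le\nu_S$. So we must prove that $\mu(g)\ge m$ whenever $0\ne g\in\J_S^{(m)}$.

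\begin{proof}[Proof of Theorem \ref{thm:perf} in case {\rm(i)}]
Choose $N$ with $g^N\in\tau$. For $q>N$, Theorem \ref{thm:p}(2) shows that $g^q=g^Ng^{q-N}$ lifts to $\J^{((q-N)m)}$. Hence $\mu(g)\ge(1-N/q)m$. Now let $q\to\infty$.
\end{proof}

To remove the test ideal we use non-Archimedean envelopes.

\begin{say}[Envelopes]\label{say:env}
Let $\overline X$ be a normal projective variety over $k$, and let $\mathcal L$ be an ample line bundle. The space $\overline X^{\rm an}$ consists of the valuations of the function fields of subvarieties of $\overline X$, with the Berkovich topology. For a section $F$ of $\mathcal L^j$, put $\log|F|(v)=-v(F)$, using a trivialization at the center of $v$. A \emph{Fubini--Study function} is a function $\frac1j\max_i(\log|F_i|+c_i)$, where the $F_i$ are finitely many sections of $\mathcal L^j$ without common zeros and the $c_i$ are constants.

Let $\phi\le0$ be the supremum of a non-empty family of functions $\frac1j\log|F|$ with $F\ne0$. Let $\phi^*$ be its upper semicontinuous regularization. We use two facts.
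\begin{enumerate}
\item[(a)] The function $\phi^*$ is the pointwise limit of a decreasing net of Fubini--Study functions. This is a case of the envelope property, conjectured by Boucksom and Jonsson \cite{BJ}. It is proved in all characteristics by Fang, Han and Xia \cite{FHX}, building on work of Wu \cite{Wu}.
\item[(b)] We have $\phi^*=\phi$ at every positive rational multiple of a divisorial valuation. This is the non-negligibility of divisorial points \cite[Section 5]{BJ}.
\end{enumerate}
\end{say}

\begin{proof}[Proof of Theorem \ref{thm:perf} in case {\rm(ii)}]
\emph{Step 1. Lifts of bounded degree.} Choose a normal projective $\overline X\supset X$ and an ample effective Cartier divisor $H$ with support $\overline X\setminus X$. For $F\in K_\infty$, let $\deg F$ be the maximum of $-\ord_PF/\ord_PH$ over the components $P$ of $H$.

Keep the notation of \ref{say:op}. The degree is bounded on $\mathcal H$. By Lemma \ref{lem:delta}(2), $\Phi$ raises degrees by a bounded amount. The $R$-module $R_\infty$ is generated by the monomials $b$ in fixed algebra generators of $R$ with exponents in $\mathbb Z[1/p]\cap[0,1)$, and these also have bounded degree. After replacing $H$ by a multiple, we may therefore assume that
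\begin{equation}\label{eq:deg}
\deg\Phi(hbF)\le\deg F+1
\end{equation}
for all such $b$, all $h\in\mathcal H$ and all $F\in R_\infty$.

For real $j\ge0$, let $\mathfrak c_j\subset R_\infty$ be the ideal generated by the $F$ with $\deg F\le j\le\nu(F)$. Then $\mathfrak c_0=R_\infty$ and $\mathfrak c_j\mathfrak c_{j'}\subset\mathfrak c_{j+j'}$, and Frobenius maps $\mathfrak c_j$ onto $\mathfrak c_{pj}$. By \eqref{eq:raise} and \eqref{eq:deg}, $\Psi$ maps $\mathfrak c_j$ into $\mathfrak c_{j+1}$. Hence
$$\lambda(F)=\sup\Big\{j\ \Big|\ F\in\sum_{j'\ge j}\mathfrak c_{j'}\Big\}$$
is a $\Psi$-stable order function. By Proposition \ref{prop:key}, for every $q$ there is $G_q\in R_\infty$ with $G_q|_S=g\bar d^{1/q}$ and $\lambda(G_q)>m$.

Take $\mathcal L=\cO(2H)$. Let $\phi=\sup\frac1j\log|F|$, where $j\ge1$ is an integer and $F$ is a non-zero section of $\mathcal L^j$ with $\nu(F)\ge j$. This family contains $h_0$, with $j=1$.

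Let $S^\beth\subset\overline X^{\rm an}$ be the set of semivaluations $v:\cO_S\to[0,\infty]$. Suppose that $v\in S^\beth$ and $\phi(v)\le-\beta<0$. If $\deg F\le j\le\nu(F)$ with $j>0$ and $F\ne0$, then for $q\gg0$ the function $F^q$ belongs to our family with index $\lfloor qj\rfloor$. So $v(F)\ge\beta j$, and therefore $v(G_q)\ge\beta m$. Letting $q\to\infty$, we conclude that
\begin{equation}\label{eq:generic}
v\in S^\beth,\quad\phi(v)\le-\beta,\quad v(\bar d)<\infty\quad\Longrightarrow\quad v(g)\ge\beta m .
\end{equation}

\emph{Step 2. If $w\in S^\beth$ and $w\ge\nu$ on $R$, then $\phi^*(w)\le-1$.} Suppose that $\phi^*(w)=-\beta$ with $0\le\beta<1$, and take $0<\varepsilon<(1-\beta)/2$. Let $E_i$ be the finitely many divisors on a log resolution with $A(E_i)<0$. Choose an integer $\ell>0$ with $2/\ell\le-\varepsilon A(E_i)$ for all $i$.

By \ref{say:env}(b), $\phi^*(\ell\ord_{E_i})\le\ell A(E_i)$. By \ref{say:env}(a), there is a Fubini--Study function $\psi\ge\phi^*$ which is at most $\varepsilon$ at the trivial valuation and at most $\ell A(E_i)+1$ at each $\ell\ord_{E_i}$. Let $\frac1j(\log|F|+c')$ be a term of $\psi$ which attains the maximum at $w$. Then
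$$w(F)\le c'+j\beta,\qquad c'\le j\varepsilon,\qquad \ell\ord_{E_i}F\ge c'-j-j\ell A(E_i).$$
The first two inequalities give $w(F)\le j(\beta+\varepsilon)$. The first also gives $c'\ge-j$, since $w(F)\ge0$. The third then gives $\ord_{E_i}F\ge-j(1-\varepsilon)A(E_i)$. By Lemma \ref{lem:res}, $\nu(F)\ge j(1-\varepsilon)>w(F)$, a contradiction.

\emph{Step 3. Conclusion.} Suppose that $\mu(g)<m$. Lemma \ref{lem:zorn}, with the empty set of operators, gives $w\in S^\beth$ with $w\ge\mu$ and $w(g)=\mu(g)$. Choose $0<\beta<1$ with $w(g)<\beta m$. By Step 2, the conditions $\phi^*(v)<-\beta$ and $v(g)<\beta m$ define an open neighborhood of $w$ in $S^\beth$.

This neighborhood contains some $v$ with $v(\bar d)<\infty$. Indeed, $w$ is induced by an integral point of $S$ over an algebraically closed, complete, non-trivially valued field $\Omega$. The integral points are open in $S(\Omega)$. The points where $\bar d\ne0$ are dense in $S(\Omega)$, because $S_\Omega$ is irreducible. Such a $v$ contradicts \eqref{eq:generic}. Hence $\mu(g)\ge m$.

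The last assertion of the theorem follows from the equality $\mu=\nu_S$ by taking $q$-th roots.
\end{proof}

We end with the point left open by our method.

\begin{que}
Does Theorem \ref{thm:perf} hold without (i) and (ii), and is the supremum attained? A positive answer would give the restriction theorem for the maximal non-lc ideal on the perfection. By Proposition \ref{prop:counter}, $R_\infty$ cannot be replaced by $R$.
\end{que}

\end{document}
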